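\documentclass{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\add}{\mathrm{add}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\hM}{\widehat{M}}
\newcommand{\tB}{\widetilde{B}}

\begin{document}

\title{T-structures and their lattices for cluster categories of arbitrary cyclically ordered sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

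\begin{abstract}
We classify the t-structures on discrete cluster categories of type $A$ with no restriction on the set of limit points, on their completions, and on the continuous cluster category. In each case they correspond to the stable non-crossing partitions of the marked points which form a tree together with their Kreweras complement. The t-structures on a discrete cluster category form a lattice if and only if there are finitely many limit points, whereas those on its completion always do. More generally, we describe the torsion pairs in the Igusa--Todorov category of any cyclically ordered set with any admissible automorphism, and determine exactly when they form a lattice.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A t-structure \cite{BBD} cuts every object of a triangulated category into two pieces, and is determined by the subcategory formed by the first pieces, its aisle. Inclusion of aisles makes the t-structures into a poset. The intersection of two aisles need not be an aisle, and it is usually hard to decide whether this poset is a lattice. Sufficient conditions for intersections of aisles or coaisles to behave well were found by Bondal \cite{Bondal} and by Broomhead, Pauksztello and Ploog \cite{BPP}.

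The discrete cluster categories $\cC(\cZ)$ of Igusa and Todorov \cite{IT} are a good testing ground. Here $\cZ\subseteq S^1$ is an infinite discrete set, all of whose limit points are two-sided. When the set $L(\cZ)$ of limit points is finite, Gratz and Zvonareva \cite{GZ} classified the t-structures on $\cC(\cZ)$ by decorated non-crossing partitions and proved that they form a lattice. For one and two limit points the classification goes back to Ng \cite{Ng} and to Chang, Zhou and Zhu \cite{CZZ}. Franchini \cite{Fr} proved the corresponding results for the completions introduced by Paquette and Y{\i}ld{\i}r{\i}m \cite{PY}, again for finite $L(\cZ)$. In general $L(\cZ)$ can be much larger, for instance a Cantor set. The description of torsion classes by closure conditions on arcs, due to Gratz, Holm and J{\o}rgensen \cite{GHJ}, holds in this generality, but it does not parametrise the t-structures or decide whether they form a lattice.

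In this paper we remove the finiteness hypothesis, and also the discreteness hypothesis. Igusa and Todorov attach a triangulated category $\cC_\phi(M)$ to any cyclically ordered set $M$ with an admissible automorphism $\phi$. Its indecomposable objects are arcs between points of $M$, and suspension moves endpoints by $\phi^{-1}$. We say that $(M,\phi)$ is of \emph{cluster type} if $M$ is infinite and each point is either fixed by $\phi$ or sent to its immediate successor. This includes all discrete cluster categories, their completions $\cC(\overline{\cZ})$, and the continuous cluster category of \cite{ITcont}.

Call a non-crossing partition $\cP$ of $M$ \emph{stable} if each block with more than one element is closed under $\phi^{-1}$. Like a partition of a finite set, $\cP$ has a Kreweras complement $\cP^c$. Let $\Gamma(\cP)$ be the bipartite graph on the blocks of $\cP$ and of $\cP^c$ in which each point of $M$ is an edge, joining the two blocks that contain it. For a finite set this graph is always a tree. For an infinite set it can be disconnected, and this turns out to be the only obstruction to the existence of approximation triangles.

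\begin{thm}[Theorem \ref{T:classification}, Corollary \ref{C:coaisle}]\label{T:A}
Let $(M,\phi)$ be of cluster type. There is an isomorphism of posets
\[
\{\text{stable non-crossing partitions $\cP$ of $M$ such that $\Gamma(\cP)$ is a tree}\}\to\{\text{t-structures on $\cC_\phi(M)$}\}.
\]
The t-structure associated to $\cP$ has aisle $\cX(\cP)=\add\{\text{arcs with both endpoints in one block of $\cP$}\}$ and coaisle $\Sigma\cX(\cP^c)$.
\end{thm}

For $\cC(\cZ)$ we restate this in terms of decorated partitions in Corollary \ref{C:decorated}, which specialises to \cite[Theorem 4.6]{GZ} when $L(\cZ)$ is finite. The lattice property, in contrast, does not survive the passage to infinitely many limit points unless the category is completed.

\begin{thm}[Corollary \ref{C:discrete lattice}]\label{T:B}
Any two t-structures on $\cC(\cZ)$ have a meet if and only if $L(\cZ)$ does not accumulate anywhere from above, and any two have a join if and only if it does not accumulate anywhere from below. Hence they form a lattice if and only if $L(\cZ)$ is finite. The t-structures on $\cC(\overline{\cZ})$ form a lattice for every $\cZ$.
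\end{thm}

What governs this behaviour is the action of $\phi$ near the Dedekind gaps of $M$, and to see this we need not assume that $(M,\phi)$ is of cluster type. In the next statement $\sigma$ is the full turn of the universal cover of $M$. Regularity of a gap is an explicit condition on the orbits of $\phi$, given in Definition \ref{D:regular}.

\begin{thm}[Theorems \ref{T:t-lattice} and \ref{T:torsion lattice}]\label{T:C}
Let $M$ be any cyclically ordered set and $\phi$ any admissible automorphism.
\begin{enumerate}
\item The torsion pairs in $\cC_\phi(M)$ form a lattice if and only if $\phi^2p=\sigma p$ for every gap $p$. In this case, and in particular if there are no gaps, the t-structures form a sublattice.
\item If $\phi$ fixes a point or a gap, then the t-structures on $\cC_\phi(M)$ form a lattice if and only if every gap is regular from above and from below.
\end{enumerate}
In these lattices the meet is the intersection of torsion classes.
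\end{thm}

When $\phi$ fixes neither a point nor a gap, the criterion in (2) fails (Remark \ref{R:irrational}). For t-structures we then prove only the sufficient condition in (1).

The proofs rest on a combinatorial description of the torsion classes and aisles of an arbitrary $\cC_\phi(M)$, Theorem \ref{T:torsion}, which extends those of \cite{GHJ} and \cite{Fr}. On the way to Theorem \ref{T:A} we also classify the thick subcategories, and more generally the suspended subcategories, for every pair of cluster type (Theorem \ref{T:thick}). For finite $L(\cZ)$, the thick subcategories of $\cC(\cZ)$ and of its completion were found in \cite{GZ} and by Murphy \cite{Mu}, respectively.

\section{Set-up}

We work over a field $\bK$. Subcategories are full and closed under isomorphisms, finite direct sums and direct summands.

We present a non-empty cyclically ordered set as $M=\tM/\sigma$. Here $\tM$ is totally ordered, and $\sigma$ is an order automorphism such that for all $x,y\in\tM$ we have $\sigma^{-k}x<y<\sigma^kx$ for large $k$. The preimage of $B\subseteq M$ in $\tM$ is written $\tB$. An {\bf admissible automorphism} is an order automorphism $\phi$ of $\tM$ which commutes with $\sigma$ and satisfies $x\le\phi x$ and $\phi^2x<\sigma x$ for all $x\in\tM$. It also acts on $M$.

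A {\bf gap} is a decomposition of $\tM$ into a non-empty lower set without a largest element and a non-empty upper set without a smallest element. Adjoining the gaps to $\tM$ gives its Dedekind completion $\hM$, to which $\sigma$ and $\phi$ extend. Infima and suprema are taken in $\hM$. For $p,q\in\hM$, intervals such as $(p,q]$ always denote subsets of $\tM$. For distinct $s,t\in M$ we use the same notation for cyclic intervals in $M$.

\begin{definition}
The pair $(M,\phi)$ is of {\bf cluster type} if $M$ is infinite and $(x,\phi x)$ is the empty interval for all $x\in\tM$.
\end{definition}

We recall the construction of \cite{IT}. Consider the additive category generated by objects $P_x=P_{\sigma x}$ for $x\in\tM$. Its morphisms $P_x\to P_y$ are the formal, possibly infinite, linear combinations of symbols $f_{\sigma^kx,y}$ with $\sigma^kx\le y$, subject to $f_{\sigma x,\sigma y}=f_{x,y}$ and $f_{y,z}f_{x,y}=f_{x,z}$. It is linear over $\bK[[\pi]]$, with $\pi$ acting by $f_{x,\sigma x}$. Let $\mathcal F_\phi(M)$ be the category of pairs $(V,d)$, where $d\colon V\to V$ satisfies $d^2=\pi$ and factors through the map $V\to\phi V$ with components $f_{x,\phi x}$. Its conflations are the sequences which are split exact after forgetting $d$.

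Equip the strip
\[
S=\{(x,y)\in\tM\times\tM\mid \phi x\le y,\ \phi y\le\sigma x\}
\]
with the componentwise order and the automorphism $\rho(x,y)=(y,\sigma x)$. An element of $S$ is an {\bf arc} if both inequalities are strict, and is {\bf trivial} otherwise. The $\rho$-orbit of an arc is determined by its two {\bf endpoints} in $M$; we also call it an arc and write it as $\{x,y\}$. For $(x,y)\in S$, let $E(x,y)$ be $P_x\oplus P_y$ with $d$ given by $f_{x,y}$ and $f_{y,\sigma x}$. We identify $E(a)$ with $E(\rho a)$ by exchanging the summands.

We use the following facts from \cite[Section 1.4 and Theorem 2.1.7]{IT}. The category $\mathcal F_\phi(M)$ is Frobenius, each of its objects is a finite direct sum of objects $E(a)$ with $a\in S$, and its projective objects are the sums of those $E(a)$ with $a$ trivial. Its stable category is the triangulated category $\cC_\phi(M)$. Reversing the order of $\tM$ and inverting $\sigma$ and $\phi$ produces the opposite category, so we may argue by duality.

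For $a=(x,y)\le b=(x',y')$ in $S$ put $e_{a,b}=f_{x,x'}\oplus f_{y,y'}\colon E(a)\to E(b)$. The first lemma is a version of the zig-zag triangles in \cite[Section 4.3]{GZ}.

\begin{lemma}\label{L:staircase}
Let $x_0\le\dots\le x_m$ and $y_0\ge\dots\ge y_m$, with $(x_0,y_0),(x_m,y_m)\in S$. Then all $(x_i,y_j)$ lie in $S$, and there is a conflation
\[
\bigoplus_{i=0}^{m-1}E(x_i,y_{i+1})\longrightarrow\bigoplus_{i=0}^mE(x_i,y_i)\longrightarrow E(x_m,y_0).
\]
\end{lemma}

\begin{proof}
We have $\phi x_i\le\phi x_m\le y_m\le y_j$ and $\phi y_j\le\phi y_0\le\sigma x_0\le\sigma x_i$. Map $E(x_i,y_{i+1})$ to $E(x_i,y_i)\oplus E(x_{i+1},y_{i+1})$ by $(e,-e)$, and let all components of the second map be $e$. The composite is zero. After forgetting $d$, the sequence is the direct sum of
\[
\bigoplus_{i=0}^{m-1}P_{x_i}\to\bigoplus_{i=0}^mP_{x_i}\to P_{x_m}
\qquad\text{and}\qquad
\bigoplus_{i=1}^{m}P_{y_i}\to\bigoplus_{i=0}^mP_{y_i}\to P_{y_0}.
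\]
In each of these the second map is the identity on one summand. The first map, followed by the projection to the other summands, is triangular with diagonal entries $\pm1$. So both sequences are split exact.
\end{proof}

Taking $m=1$ with both middle terms trivial gives
\begin{equation}\label{E:shift}
\Sigma E(x,y)\cong E(\phi^{-1}y,\sigma\phi^{-1}x)\cong E(\phi^{-1}x,\phi^{-1}y).
\end{equation}
To an arc $T=(s,t)$ we attach the rectangle
\[
H(T)=I_1\times I_2,\qquad\text{where } I_1=(\sigma^{-1}\phi t,s]\text{ and } I_2=(\phi s,t].
\]
It consists of arcs, and its largest element is $T$. Since $I_1$ and $I_2$ are disjoint subsets of $(\sigma^{-1}t,t]$, it meets each $\rho$-orbit at most once. If $a\le b$ both lie in $H(T)$, then $a\in H(b)$.

\begin{lemma}\label{L:hom}
Let $a$ and $T$ be arcs. In $\cC_\phi(M)$, the space $\Hom(E(a),E(T))$ is zero if the $\rho$-orbit of $a$ misses $H(T)$, and has basis $e_{a,T}$ if $a\in H(T)$. For $a,b\in H(T)$, the map $e_{a,T}$ factors through $e_{b,T}$ if and only if $a\le b$.
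\end{lemma}

\begin{proof}
Let $a,b\in S$. A $2\times2$ matrix defines a morphism $E(a)\to E(b)$ in $\mathcal F_\phi(M)$ if and only if its diagonal and antidiagonal parts do. Comparing coefficients, we see that the morphisms are the formal linear combinations of the $e_{\rho^ka,b}$ with $\rho^ka\le b$.

Any $c\le T=(s,t)$ outside $H(T)$ lies below one of the trivial elements $(\sigma^{-1}\phi t,t)$ and $(s,\phi s)$. Hence a formal combination of such $e_{c,T}$ factors through a projective object. If $c\in H(T)$, no trivial element lies between $c$ and $T$, so $e_{c,T}$ has coefficient zero in every morphism factoring through a projective object. This proves the first claim. For the second, $e_{a,T}$ can occur in a composite $E(a)\to E(b)\xrightarrow{e_{b,T}}E(T)$ only if $a\le b$, and then $e_{a,T}=e_{b,T}e_{a,b}$.
\end{proof}

Thus $\cC_\phi(M)$ is a Krull--Schmidt category whose indecomposable objects correspond to the $\rho$-orbits of arcs. We identify subcategories with $\rho$-invariant sets of arcs.

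Our main examples are the following, all of cluster type. A subset $\cZ\subseteq S^1$ is {\bf admissible} if it is infinite and discrete, and each point of $L(\cZ)=\overline{\cZ}\setminus\cZ$ is a limit of $\cZ$ from both sides. Taking $M=\cZ$ with the successor map gives the {\bf discrete cluster category} $\cC(\cZ)$ of \cite[Section 2.4]{IT}. Extending the successor map by the identity on $L(\cZ)$ gives its {\bf completion} $\cC(\overline{\cZ})$. The {\bf continuous cluster category} is $\cC_{\id}(S^1)$.

\begin{remark}
For finite $L(\cZ)$ the category $\cC(\overline{\cZ})$ is the completion of \cite{PY}. The latter is obtained by inserting a copy of $\bZ$ at each limit point, giving a set $\cZ'$, and taking the Verdier quotient of $\cC(\cZ')$ by the arcs lying within a single new copy. Collapsing the new copies gives a map $\cZ'\to\overline{\cZ}$, and hence a triangle functor from this quotient to $\cC(\overline{\cZ})$. It is bijective on indecomposable objects by \cite[Corollary 3.11]{PY}, and full since every $e_{a,b}$ lifts. The dimensions of the Hom-spaces in \cite[Proposition 3.14]{PY} agree with those in Lemma \ref{L:hom}, so it is an equivalence.
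\end{remark}

\section{Torsion pairs}

In this section $M$ and $\phi$ are arbitrary. A {\bf torsion pair} is a pair of subcategories $(\cX,\cY)$ with $\Hom(\cX,\cY)=0$ such that each object $T$ fits into a triangle $X\to T\to Y\to\Sigma X$ with $X\in\cX$ and $Y\in\cY$. The {\bf torsion class} $\cX$ is then closed under extensions and determines $\cY=\cX^\perp$. If $\Sigma\cX\subseteq\cX$, the pair is a {\bf t-structure} with {\bf aisle} $\cX$ and {\bf coaisle} $\cY$. We order torsion pairs by inclusion of torsion classes.

Call a subset $W$ of a poset {\bf finitely dominated} if there is a finite subset $F\subseteq W$ such that every element of $W$ lies below an element of $F$. We consider two conditions on a subcategory $\cX$, named after the Ptolemy and precovering conditions of \cite{Ng,GHJ}.
\begin{itemize}
\item[PTO] If $(x,y)\le(x',y')$ lie in $\cX$, with $\phi x'\le y$ and $\phi y'\le\sigma x$, then each of $(x,y')$ and $(x',y)$ is trivial or lies in $\cX$.
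\item[PC] For every arc $T$, the set $\cX\cap H(T)$ is finitely dominated.
\end{itemize}

\begin{remark}\label{R:PTO}
Any two comparable elements of a rectangle $H(T)$ satisfy the inequalities in PTO. The conclusion of PTO is automatic if $x=x'$ or $y=y'$. Otherwise $x<x'\le y<y'\le\sigma x$. Then either the two arcs {\bf cross}, meaning that their endpoints are distinct and alternate, or they share an endpoint. In the latter case every shared endpoint is fixed by $\phi$.
\end{remark}

\begin{thm}\label{T:torsion}
A subcategory of $\cC_\phi(M)$ is a torsion class if and only if it satisfies PTO and PC. It is an aisle if and only if it is, in addition, closed under applying $\phi^{-1}$ to both endpoints of an arc.
\end{thm}

\begin{proof}
Let $\cX$ be a torsion class. Closure under extensions and Lemma \ref{L:staircase} with $m=1$ give PTO. For an arc $T$, every map from $\cX$ to $E(T)$ factors through a single map $X\to E(T)$ with $X\in\cX$. By Lemma \ref{L:hom}, the non-zero components of this map come from finitely many elements of $\cX\cap H(T)$, and these dominate $\cX\cap H(T)$.

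Conversely, assume PTO and PC, and let $T=(s,t)$ be an arc. List the maximal elements of $\cX\cap H(T)$ as $(x_1,y_1),\dots,(x_k,y_k)$, where $k\ge0$, $x_1<\dots<x_k$ and $y_1>\dots>y_k$. Add the trivial elements $(x_0,y_0)=(\sigma^{-1}\phi t,t)$ and $(x_{k+1},y_{k+1})=(s,\phi s)$. Lemma \ref{L:staircase} gives a triangle
\[
\bigoplus_{i=1}^kE(x_i,y_i)\to E(T)\to\bigoplus_{i=0}^k\Sigma E(x_i,y_{i+1})\to\Sigma\bigoplus_{i=1}^kE(x_i,y_i).
\]
Since direct sums of triangles are triangles, it suffices to show that the third term lies in $\cX^\perp$. If it does not, then by \eqref{E:shift} and Lemma \ref{L:hom} there are an index $i$ and an arc $(x,y)\in\cX$ in the rectangle
\begin{equation}\label{E:box}
x_i<x\le\phi^{-1}y_{i+1},\qquad y_{i+1}<y\le\sigma\phi^{-1}x_i,
\end{equation}
all of whose points are arcs.

If $y>y_i$, then $i\neq0$, since $\sigma\phi^{-1}x_0=y_0$. So PTO applies to $(x_i,y_i)\le(x,y)$, and we may replace $y$ by $y_i$ while keeping \eqref{E:box}. If $x>x_{i+1}$, then $i\ne k$, since $\phi^{-1}y_{k+1}=x_{k+1}$. So PTO applies to $(x_{i+1},y_{i+1})\le(x,y)$, and we may likewise replace $x$ by $x_{i+1}$. We now have $x_i<x\le x_{i+1}$ and $y_{i+1}<y\le y_i$. Thus $(x,y)$ lies in $\cX\cap H(T)$ but below none of the $(x_j,y_j)$, a contradiction.

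The statement about aisles follows from \eqref{E:shift}.
\end{proof}

\begin{definition}
A subset $B\subseteq M$ is {\bf coreflective} if for each $z\in\tM$ the set $\{b\in\tB\mid b\le z\}$ has a largest element. We denote this element by $z_B$, and use the same notation in $M$.
\end{definition}

For $B\subseteq M$ let $\cX_B$ consist of the arcs with both endpoints in $B$. It satisfies PTO. If $B$ is coreflective, then $\cX_B\cap H(s,t)$ is empty or has the largest element $(s_B,t_B)$. Hence $\cX_B$ is an aisle whenever $B$ is coreflective and $\phi^{-1}B\subseteq B$.

\begin{lemma}\label{L:union}
Assume that $\phi$ has a fixed point in $\hM$. If $\cX$ satisfies PTO and $\Sigma\cX\subseteq\cX$, then $\cX$ is a directed union of aisles. In particular it is closed under extensions.
\end{lemma}

\begin{proof}
For a finite set $F\subseteq M$ put $B=\bigcup_{k\ge0}\phi^{-k}F$. The subcategories $\cX\cap\cX_B$ satisfy PTO, are closed under $\Sigma$, and have directed union $\cX$. It remains to check PC.

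If $\phi q=q$, then $\tB\cap[q,\sigma q)$ is a finite union of weakly decreasing sequences. So $\tB$ contains no bounded strictly increasing infinite sequence. Every sequence in $\cX_B\cap H(T)$ therefore has a subsequence which is weakly decreasing in both coordinates. On the other hand, a set which is not finitely dominated contains an infinite sequence in which no term lies below an earlier one. Hence every subset of $\cX_B\cap H(T)$ is finitely dominated.
\end{proof}

\section{Thick subcategories}\label{S:thick}

In this section and the next, $(M,\phi)$ is of cluster type. We write $x^-=\phi^{-1}x$, and call $x$ {\bf fixed} if $x^-=x$. Each $\phi$-orbit in $\tM$ is a fixed point or a convex subset isomorphic to $\bZ$. As $[x,\sigma x]$ is infinite, orbits are bounded and embed in $M$. The infimum of an orbit is fixed by $\phi$, so Lemma \ref{L:union} is available.

Two distinct points $x,y\in M$ form an arc unless $x=y^-$ or $y=x^-$. In particular, two pairs of points which cross are both arcs. Condition PTO is now equivalent to the following.
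\begin{itemize}
\item[$(*)$] If two arcs of $\cX$ cross or share a fixed endpoint, then every arc joining two of their endpoints lies in $\cX$.
\end{itemize}
Indeed, $(*)$ implies PTO by Remark \ref{R:PTO}. Conversely, if $x<x'<y<y'<\sigma x$, apply PTO to $(x,y)\le(x',y')$ and to $(x',y')\le(y,\sigma x)$. Two distinct arcs with a common fixed endpoint can be written as $(x,y)\le(y,y')$ with $y$ fixed and $y'<\sigma x$, and PTO applies again.

\begin{definition}
A partition $\cP$ of $M$ is {\bf non-crossing} if no pair of points in one block crosses a pair of points in another. It is {\bf stable} if $\phi^{-1}B\subseteq B$ for every block $B$ with more than one element. We set
\[
\cX(\cP)=\add\{\{x,y\}\text{ an arc}\mid x,y\in B\text{ for some }B\in\cP\}.
\]
\end{definition}

Partitions are ordered by refinement. A subcategory is {\bf suspended} if it is closed under extensions and $\Sigma$, and {\bf thick} if it is also closed under $\Sigma^{-1}$. The use of the Ptolemy condition in the next proof follows \cite{GZ}.

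\begin{thm}\label{T:thick}
The map $\cP\mapsto\cX(\cP)$ is an isomorphism from the poset of stable non-crossing partitions of $M$ to the poset of suspended subcategories of $\cC_\phi(M)$. The subcategory $\cX(\cP)$ is thick if and only if each block with more than one element is a union of $\phi$-orbits.
\end{thm}

\begin{proof}
Let $\cP$ be stable and non-crossing. Then $\cX(\cP)$ satisfies $(*)$ and is closed under $\Sigma$, so it is suspended by Lemma \ref{L:union}. If two distinct points of a block do not form an arc, they are of the form $y^-,y$, and each is joined to $\phi^{-3}y$ by an arc of $\cX(\cP)$. Hence the equivalence relation defining $\cP$ is generated by the arcs of $\cX(\cP)$. It follows that $\cP\le\cP'$ if and only if $\cX(\cP)\subseteq\cX(\cP')$.

Now let $\cX$ be suspended. It satisfies PTO by Lemma \ref{L:staircase}, and hence $(*)$. The set $N\subseteq M$ of endpoints of its arcs is closed under $\phi^{-1}$. For $x,y\in N$ write $x\sim y$ if $\{x,y\}$ is either not an arc or an arc of $\cX$. This relation is reflexive and symmetric. We claim that
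\begin{equation}\label{E:slide}
x\sim y\quad\Longrightarrow\quad x^-\sim y.
\end{equation}
This is clear if $x$ is fixed or $y\in\{x,x^-\}$, so assume otherwise. If $\{x,y\}$ is an arc, then $\{x^-,y^-\}\in\cX$ crosses it or shares the fixed endpoint $y$ with it, and $(*)$ applies. In the remaining case $x=y^-$, and we must show that $\{y^{--},y\}\in\cX$. Choose an arc $\{w,y\}\in\cX$, so that also $\{w^{--},y^{--}\}\in\cX$. If neither of these is $\{y^{--},y\}$, then they cross or share the fixed endpoint $w$, and $(*)$ applies again.

For transitivity, let $x\sim y\sim z$ be distinct, and assume without loss of generality that they occur in this cyclic order. If $y$ is fixed, then $\{x,y\}$ and $\{y,z\}$ are arcs and $(*)$ gives $x\sim z$. Otherwise use $y^-\sim z$, which holds by \eqref{E:slide}. Either $x=y^-$, or $\{x,y\}$ crosses $\{y^-,z\}$. In both cases $x\sim z$.

Let $\cP$ consist of the classes of $\sim$ and the singletons outside $N$. It is non-crossing by $(*)$, it is stable since $x^-\sim x$ for $x\in N$, and $\cX=\cX(\cP)$ by construction.

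If $\cX$ is thick, then $\phi N=N$, and $x\sim\phi x$ shows that each class is a union of orbits. Each class has more than one element, since it contains the endpoints of an arc. The converse is clear from \eqref{E:shift}.
\end{proof}

In particular, for every admissible $\cZ$, the thick subcategories of $\cC(\cZ)$ correspond to the non-crossing partitions of subsets of the cyclically ordered set of orbits.

\section{T-structures and non-crossing partitions}

It remains to decide which suspended subcategories are aisles. Let $\cP$ be a non-crossing partition of $M$. A block $B$ {\bf separates} $s,t\in M$ if $s\ne t$ and $B$ meets both $(s,t]$ and $(t,s]$. Equivalently, cutting $M$ just after $s$ and cutting it just after $t$ induce different linear orders on $B$. Hence not being separated by $B$ is an equivalence relation on $M$.

\begin{definition}
The {\bf Kreweras complement} $\cP^c$ is the partition of $M$ in which two points lie in the same block if no block of $\cP$ separates them. The {\bf Kreweras graph} $\Gamma(\cP)$ has vertex set $\cP\sqcup\cP^c$ and edge set $M$, where $x$ joins the block of $\cP$ and the block of $\cP^c$ containing it.
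\end{definition}

For a finite set, $\cP^c$ is the complement introduced in \cite{K}, and $\Gamma(\cP)$ is the familiar bicoloured plane tree of a non-crossing partition; compare \cite{GJ}.

\subsection{Classification of t-structures}

\begin{thm}\label{T:classification}
Let $(M,\phi)$ be of cluster type. The map $\cP\mapsto\cX(\cP)$ is an isomorphism from the poset of stable non-crossing partitions of $M$ whose Kreweras graph is a tree to the poset of aisles in $\cC_\phi(M)$.
\end{thm}

By Theorems \ref{T:torsion} and \ref{T:thick}, this is a consequence of the next two propositions.

\begin{proposition}\label{P:PC}
Let $\cP$ be a non-crossing partition of $M$. Then $\cX(\cP)$ satisfies PC if and only if
\begin{itemize}
\item[(T1)] every block of $\cP$ is coreflective, and
\item[(T2)] any two points of $M$ are separated by only finitely many blocks.
\end{itemize}
\end{proposition}

\begin{proposition}\label{P:tree}
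The graph $\Gamma(\cP)$ has no cycles. It is connected if and only if (T1) and (T2) hold.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{P:PC}]
For an arc $T=(s,t)$ we have
\[
\cX(\cP)\cap H(T)=\bigsqcup_{B\in\cP}(\tB\cap I_1)\times(\tB\cap I_2).
\]
Comparable elements of $H(T)$ cross or share an endpoint, so elements belonging to different blocks are incomparable. Therefore PC says that, for every $T$, only finitely many blocks meet both $I_1$ and $I_2$, and that for each of these blocks both $\tB\cap I_1$ and $\tB\cap I_2$ have largest elements. This follows from (T1) and (T2).

Conversely, assume PC. The intervals $I_1$ and $I_2$ differ from $(\sigma^{-1}t,s]$ and $(s,t]$ by at most one point each, so (T2) holds for the endpoints of an arc. If distinct points $s,t\in M$ do not form an arc, then one of $(s,t]$ and $(t,s]$ is a singleton, and at most one block separates them.

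Finally, suppose that $\tB\cap(\sigma^{-1}t,t]$ has no largest element, for some block $B$ and some $t\in\tM$. Pick $b_1<s<b_2<b_3$ in this set. Then $\sigma^{-1}\phi t\le b_1<s$ and $\phi s\le b_2<b_3\le t$. So $(s,t)$ is an arc, $\tB$ meets both $I_1$ and $I_2$, and $\tB\cap I_2$ has no largest element. This contradicts PC.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:tree}]
Fix $B\in\cP$. It does not separate two points in one block of $\cP^c$. As $\cP$ is non-crossing, it does not separate two points in any one other block of $\cP$ either. Consequently, $B$ does not separate the first and last edge of a walk in $\Gamma(\cP)$ whose interior vertices differ from $B$. Since $B$ separates any two distinct points of $B$, no cycle passes through $B$. As the graph is bipartite, there are no cycles.

Assume that $\Gamma(\cP)$ is connected. Every block separating $s$ and $t$ lies on the path between these edges, which gives (T2). Given $z\notin B$, take a shortest path that starts with the edge $z$ and ends at the vertex $B$, and let $b\in B$ be its last edge. Then $B$ meets $(z,b]$ and does not separate $z$ and $b$, so it misses $(b,z]$. Thus $b=z_B$, which gives (T1).

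Now assume (T1) and (T2). We show that any two edges $s,t$ lie in the same component, by induction on the number of blocks separating them. If there is none, then $s$ and $t$ share a vertex in $\cP^c$. Otherwise let $B$ separate them. The edges $s_B\in(t,s]$ and $t_B\in(s,t]$ share the vertex $B$. Suppose that a block $C$ separates $s_B$ and $s$. Then $C$ meets $(s_B,s]\subseteq(t,s]$. Hence $C\ne B$, and $C\subseteq(s_B,t_B)$ because $\cP$ is non-crossing. As $C$ also meets $(s,s_B]$, it meets $(s,t_B)\subseteq(s,t]$. So $C$ separates $s$ and $t$. Thus fewer blocks separate $s_B$ and $s$ than separate $s$ and $t$. By induction $s$ is connected to $s_B$, and symmetrically $t$ is connected to $t_B$.
\end{proof}

\subsection{Coaisles and hearts}

\begin{corollary}\label{C:coaisle}
Let $(\cX(\cP),\cY)$ be a t-structure, with $\cP$ stable and non-crossing. Then $\cY=\Sigma\cX(\cP^c)$. The heart $\cX(\cP)\cap\Sigma\cY$ is semisimple. Its simple objects are the arcs $\{y^{--},y\}$ for which $\{\phi y\}$ is a block of $\cP$ and $\{y\}$ is not.
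\end{corollary}

\begin{proof}
By Lemma \ref{L:hom}, an arc $\{s,t\}$ lies in $\cY$ if and only if no block meets both $(\phi t,s]$ and $(\phi s,t]$. By stability, a block with more than one element meets $(\phi t,s]$ if and only if it meets $(\phi t,\phi s]$, and likewise with $s$ and $t$ exchanged. So the condition says that no block separates $\phi s$ and $\phi t$. This proves the first claim.

An arc $(x,y)$ therefore lies in the heart if and only if $x$ and $y$ lie in one block $B$ and no block separates $\phi^2x$ and $\phi^2y$. Every arc satisfies $\phi^2x\le y$ and $\phi^2y\le\sigma x$. If both inequalities are strict, then $B$ separates $\phi^2x$ and $\phi^2y$. Up to $\rho$ we may thus assume $x=y^{--}$, with $y$ not fixed. The conditions now say that $\{y\}$ is not a block and that $\{\phi y,\phi^2y\}$ is a union of blocks. By stability, the latter means that $\{\phi y\}$ is a block.

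Every arc with a non-zero map to such an arc $\{y^{--},y\}$ has $y$ as an endpoint, and $\{y,\phi^2y\}\notin\cX(\cP)$. Hence there are no non-zero maps between distinct indecomposable objects of the heart. Their endomorphism rings are $\bK$, so the heart is semisimple.
\end{proof}

\subsection{Discrete cluster categories}

Let $\cZ\subseteq S^1$ be admissible. Index the components of $S^1\setminus L(\cZ)$ by a cyclically ordered set $I$, and let the $i$-th component run from $a_i$ to $b_i$. It contains exactly one orbit $\cZ_i$ of the successor map. Extending the definition in \cite{GZ}, a {\bf decoration} of a non-crossing partition $\cQ$ of $I$ is a family ${\bf x}$ of elements $x_i$ of the ordered sets $\{a_i\}\sqcup\cZ_i\sqcup\{b_i\}$ such that the following conditions hold, where
\[
\cZ_B=\bigcup_{i\in B}\{z\in\cZ_i\mid z\le x_i\}\qquad\text{for }B\in\cQ.
\]
\begin{itemize}
\item[(D0)] If $x_i=a_i$, then $\{i\}$ is a block of $\cQ$.
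\item[(D1)] If a point of $L(\cZ)$ is a limit of $\cZ_B$ from below, then it is a limit of $\cZ_B$ from above.
\item[(D2)] For each $\varepsilon>0$, only finitely many of the sets $\cZ_B$ have diameter greater than $\varepsilon$.
\end{itemize}

\begin{corollary}\label{C:decorated}
For every admissible $\cZ$, the t-structures on $\cC(\cZ)$ are in bijection with the decorated non-crossing partitions $(\cQ,{\bf x})$ of $I$. The aisle consists of the arcs with both endpoints in one of the sets $\cZ_B$.
\end{corollary}

\begin{proof}
In a stable partition of $\cZ$, each orbit meets at most one block with more than one element, and does so in an initial segment. So stable non-crossing partitions correspond to pairs $(\cQ,{\bf x})$ satisfying (D0), the blocks with more than one element being the non-empty sets $\cZ_B$. Such a set fails to be coreflective exactly when it accumulates from below at some $p\in L(\cZ)$ and misses $(p,z]$ for some $z\in\cZ$. Since $p$ is a limit of $\cZ$ from above, (T1) is equivalent to (D1).

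For distinct $s,t\in\cZ$, the sets $(s,t]=[\phi s,t]$ and $(t,s]=[\phi t,s]$ are at positive distance. So (D2) implies (T2). Conversely, $\overline{\cZ}$ has empty interior, so we can cut $S^1$ at finitely many points outside $\overline{\cZ}$ into pieces of diameter at most $\varepsilon$. Each piece meeting $\cZ$ has a last point in $\overline{\cZ}$, and this point lies in $\cZ$ because limit points are two-sided. A block of diameter greater than $\varepsilon$ separates two of these finitely many points. Hence (T2) implies (D2).
\end{proof}

If $L(\cZ)$ is finite, then (D2) is vacuous and (D1) says that $x_i=b_i$ forces $i$ and $i+1$ into the same block. We recover \cite[Theorem 4.6]{GZ}. In general (D2) is a genuine restriction. For example, take infinitely many nested two-element blocks which converge to a chord between distinct limit points, let all other blocks be singletons, and choose all $x_i$ in $\cZ$. Then (D0) and (D1) hold but (D2) does not.

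\section{Lattice structure}

We return to an arbitrary cyclically ordered set $M$ and an arbitrary admissible automorphism $\phi$.

\begin{definition}\label{D:regular}
A gap $p$ is {\bf regular from above} if one of the following holds.
\begin{itemize}
\item[(R1)] There is $z\in\tM$ with $(p,z]=\{\phi^{-k}z\mid k\ge0\}$.
\item[(R2)] The fixed points of $\phi$ in $\hM$ are exactly the $\sigma^kp$ with $k\in\bZ$.
\end{itemize}
It is {\bf regular from below} if (R2) holds or $[z,p)=\{\phi^kz\mid k\ge0\}$ for some $z\in\tM$.
\end{definition}

A gap which is regular from either side is fixed by $\phi$.

\begin{thm}\label{T:t-lattice}
Assume that $\phi$ has a fixed point in $\hM$. The following are equivalent.
\begin{enumerate}
\item Any two t-structures on $\cC_\phi(M)$ have a meet.
\item The intersection of any two aisles is an aisle.
\item Every gap is regular from above.
\end{enumerate}
Dually, any two t-structures have a join if and only if every gap is regular from below, and joins are then given by intersecting coaisles.
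\end{thm}

\begin{thm}\label{T:torsion lattice}
The torsion pairs in $\cC_\phi(M)$ form a lattice if and only if $\phi^2p=\sigma p$ for every gap $p$. In this case meets are intersections of torsion classes, and the t-structures form a sublattice.
\end{thm}

The sufficiency of both conditions comes from the following proposition.

\begin{proposition}\label{P:intersection}
Let $\cX$ and $\cX'$ be torsion classes. Assume either that
\begin{itemize}
\item[(i)] $\phi^2p=\sigma p$ for every gap $p$, or that
\item[(ii)] $\cX$ and $\cX'$ are aisles and every gap is regular from above.
\end{itemize}
Then $\cX\cap\cX'$ is a torsion class.
\end{proposition}

\begin{proof}
Condition PTO passes to intersections. Suppose that PC fails at $T=(s,t)$. Put $H=H(T)=I_1\times I_2$ and $W=\cX\cap\cX'\cap H$, and write elements of $H$ as $a=(a_1,a_2)$. Since $W$ is not finitely dominated, the sets $\{a\in W\mid a\not\le w\}$, for $w\in W$, have the finite intersection property. Choose an ultrafilter on $W$ containing them, and use ``almost all'' with respect to it. Define
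\[
J_i=\{z\in I_i\mid a_i\le z\text{ for almost all }a\in W\},\qquad J=J_1\times J_2.
\]
Each $J_i$ is a non-empty final segment of $I_i$. An element of $H$ lies in $J$ if and only if almost all $a$ lie below it, so $W\cap J=\varnothing$. We reach a contradiction by constructing an element of $W\cap J$.

{\bf Step 1: below each $c\in J$ there is an element of $\cX\cap J$, and likewise for $\cX'$.} Almost all $a$ lie below $c$, and hence in $\cX\cap H(c)$. By PC, a single $b\in\cX\cap H(c)$ lies above almost all $a$. It lies between two elements of $H$, so it lies in $H$ and therefore in $J$.

{\bf Step 2: the two coordinates.} We assign a type to each index $i\in\{1,2\}$.
\begin{itemize}
\item It has type A if $a_i\in J_i$ for almost all $a$.
\item It has type B if it does not have type A and there is $c_i\in J_i$ with the following property: both $\cX\cap H$ and $\cX'\cap H$ are closed under lowering the $i$-th coordinate within $\{z\in J_i\mid z\le c_i\}$.
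\item It has type C otherwise.
\end{itemize}
The map $\rho\colon H(T)\to H(\rho T)$ exchanges the coordinates, so it is enough to analyse the index $1$. Assume that it does not have type A. If $J_1$ has a smallest element, then the index has type B. Suppose that $J_1$ has no smallest element. The set $I_1\setminus J_1$ contains $a_1$ for almost all $a$. It has no largest element, since such an element would lie in $J_1$. Hence $J_1=(p,s]$ for a gap $p$ with $\sigma^{-1}\phi t<p<s$. Then $\phi^2p<\phi^2s<\phi t<\sigma p$, so we are in case (ii). In particular $\phi p=p$.

Suppose that (R1) holds for $p$ and $z$, and put $c_1=\min\{z,\phi^{-1}s\}\in J_1$. Let $(x,y)\in\cX\cap H$ with $p<x\le c_1$. We have
\[
\phi x\le s<\phi^{-1}y\qquad\text{and}\qquad\phi y\le\phi t<\sigma p<\sigma\phi^{-1}x.
\]
So PTO applies to $(\phi^{-1}x,\phi^{-1}y)\le(x,y)$ and gives $(\phi^{-1}x,y)\in\cX\cap H$. The same holds for $\cX'$. By (R1) and iteration, the index $1$ has type B.

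It follows that if the index $1$ has type C, then (ii) holds and $p$ satisfies (R2). All gaps are then fixed by $\phi$, so they are all of the form $\sigma^kp$. As $p<\phi s<t<\sigma p$, there is no gap between $\phi s$ and $t$, and the index $2$ does not have type C. By symmetry we may assume from now on that the index $2$ has type A or B.

{\bf Step 3: an element of $W\cap J$.} Choose $c\in J$ with coordinate $c_i$ as above for each index of type B. By Step 1 there are $b\in\cX\cap J$ and $b'\in\cX'\cap J$ below $c$. Almost all $a\in W$ lie below both $b$ and $b'$ and have $a_i\in J_i$ for each index of type A. For such an $a$ define $w\in H$ by
\[
w_i=\begin{cases}\min\{b_i,b'_i\}&\text{if $i$ has type B,}\\ a_i&\text{otherwise.}\end{cases}
\]
By PTO, all four corners of the rectangle spanned by $a\le b$ lie in $\cX$. We obtain $w$ from one of these corners by lowering the coordinates of type B, so $w\in\cX$. In the same way $w\in\cX'$. If the index $1$ does not have type C, then $w\in W\cap J$, as required.

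Otherwise write $w=(x,y)$, so that $x=a_1$ and $y\in J_2$. The infimum of the $\phi^{-k}t$ is fixed by $\phi$, is at least $p$ and is less than $\sigma p$. By (R2) it equals $p$. Fix $k\ge1$ with $\phi^{-k}t\le s$. Since $\sigma^{-1}\phi^kt<p$, almost all $a$ satisfy $\sigma^{-1}\phi^kt\le a_1<p$, and we choose $a$ with this further property. Then
\[
(x,y)\le(\phi^{-k}y,\sigma\phi^{-k}x).
\]
The right-hand side represents $\Sigma^kE(w)$, so it lies in $\cX\cap\cX'$. As $k\ge1$, the inequalities in PTO hold for this pair. Hence $(\phi^{-k}y,y)$ is trivial or lies in $\cX\cap\cX'$. But $p<\phi^{-k}y\le s$, so this element lies in $J$ and is an arc. It is the required element of $W\cap J$.
\end{proof}

For necessity we approach a gap from above along two disjoint sets.

\begin{lemma}\label{L:two sets}
Let $p$ be a gap and let $p<r\in\hM$. There are disjoint sets $U,U'\subseteq(p,r)$, each with infimum $p$, such that every non-empty subset of $U$ or of $U'$ has a largest element. If $\phi p=p$ and (R1) fails, they can be chosen closed under $\phi^{-1}$.
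\end{lemma}

\begin{proof}
For $u\in(p,r)$ put $O(u)=\{u\}$ to prove the first statement, and $O(u)=\{\phi^{-k}u\mid k\ge0\}$ to prove the second. Suppose that $\inf O(u)=p$ for some $u$, which can happen only in the second case. As (R1) fails, there is $u'\in(p,u]\setminus O(u)$, and we take $U=O(u)$ and $U'=O(u')$.

Otherwise, choose by transfinite recursion $u_\beta\in(p,r)$ strictly below $\bigcup_{\alpha<\beta}O(u_\alpha)$, stopping when this union has infimum $p$. The recursion stops at a limit ordinal. Let $U$ and $U'$ be the unions of the $O(u_\alpha)$ over the even and the odd ordinals $\alpha$, respectively.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:t-lattice}]
By Lemma \ref{L:union}, the intersection of two aisles is the union of the aisles it contains. So (1) and (2) are equivalent. Proposition \ref{P:intersection} shows that (3) implies (2).

Now let $p$ be a gap which is not regular from above. There is a fixed point $q\in\hM$ with $q<p<\sigma q$: this follows from the hypothesis if $\phi p\ne p$, and from the failure of (R2) if $\phi p=p$. We define a point $a$, an element $r>p$ and a set $A$ as follows, with $U$ and $U'$ given by Lemma \ref{L:two sets}.

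Case 1: $\phi p>p$. Pick $a\in(\phi^{-1}p,p)$, and put $r=\phi a$ and $A=\bigcup_{k\ge0}\phi^{-k}\big([a,p)\cup U\big)$.

Case 2: $\phi p=p$. Pick $a\in(q,p)$, put $r=\sigma q$, take $U$ and $U'$ closed under $\phi^{-1}$, and put $A=(q,p)\cup U$.

Define $A'$ in the same way from $U'$. In both cases $A$ and $A'$ lie in $(q,\sigma q)$, are closed under $\phi^{-1}$, and satisfy $A\cap A'\cap[a,r)=[a,p)$. Moreover, every non-empty set $\{x\in A\mid x\le z\}$ with $z\in\tM$ has a largest element. In Case 2 this element is $z$ if $z<p$, and lies in $U$ if $z>p$. In Case 1 the same argument applies to each of the sets $\phi^{-k}([a,p)\cup U)$, and these lie in a descending sequence of disjoint intervals. The same holds for $A'$. Hence the images $B,B'\subseteq M$ of $A,A'$ are coreflective, and $\cX_B$ and $\cX_{B'}$ are aisles.

Pick $s\in(p,r)$ and put $t=\sigma\phi^{-1}a$, whose image lies in $B\cap B'$. Since $\phi s<\sigma q<t$ and $\phi t<\sigma s$, the pair $T=(s,t)$ is an arc, with $I_1=(a,s]$. The first coordinates of the elements of $\cX_B\cap\cX_{B'}\cap H(T)$ form the interval $(a,p)$, which has no largest element. So $\cX_B\cap\cX_{B'}$ violates PC, and (2) fails.

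The statement about joins follows by duality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:torsion lattice}]
The condition on gaps is self-dual. If it holds, then Proposition \ref{P:intersection} and its dual show that both the first and the second components of torsion pairs are closed under pairwise intersection. This gives meets and joins. Closure under $\Sigma$, respectively $\Sigma^{-1}$, passes to intersections, so the t-structures form a sublattice.

Conversely, let $p$ be a gap with $\phi^2p<\sigma p$. If $\phi=\id$, then every torsion pair is a t-structure and $p$ is not regular from above, so Theorem \ref{T:t-lattice} applies. Otherwise there is $y\in\tM$ with $\phi y\neq y$ and $\phi p<y<\sigma\phi^{-1}p$. Indeed, if $\phi p=p$, take any point of $(p,\sigma p)$ moved by $\phi$. If $\phi p>p$, take $y$ above $\phi p$ and below both $\phi^2p$ and $\sigma\phi^{-1}p$.

By Remark \ref{R:PTO}, every set of arcs with common endpoint $y$ satisfies PTO. Put $D=(\sigma^{-1}\phi y,p)$, and apply Lemma \ref{L:two sets} with $r=\phi^{-1}y$. Let $\cX$ consist of the arcs $\{x,y\}$ with $x\in D\cup U$, and define $\cX'$ likewise from $U'$. The image $B\subseteq M$ of $D\cup U$ is coreflective. For any arc $T$, at most one $\sigma$-translate of $y$ lies in $I_1\cup I_2$. So $\cX\cap H(T)$, if non-empty, is the product of a point with $\tB\cap I_1$ or $\tB\cap I_2$, and has a largest element. Thus $\cX$ is a torsion class, and so is $\cX'$.

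Each single arc of $\cX\cap\cX'$ forms a torsion class, so a meet of $\cX$ and $\cX'$ would have to equal $\cX\cap\cX'$. But for $s\in U$ we have $\cX\cap\cX'\cap H(s,y)=D\times\{y\}$, which is not finitely dominated.
\end{proof}

\begin{corollary}\label{C:discrete lattice}
Let $\cZ\subseteq S^1$ be admissible.
\begin{enumerate}
\item Any two t-structures on $\cC(\cZ)$ have a meet (respectively, a join) if and only if $L(\cZ)$ does not accumulate anywhere from above (respectively, from below). They form a lattice if and only if $L(\cZ)$ is finite.
\item The torsion pairs in $\cC(\cZ)$ do not form a lattice.
\item In $\cC(\overline{\cZ})$, and in $\cC_\phi(S^1)$ for every admissible $\phi$, both the torsion pairs and the t-structures form lattices.
\end{enumerate}
\end{corollary}

\begin{proof}
The gaps of $\cZ$ are the lifts of the points of $L(\cZ)$, and they are fixed by $\phi$. This gives (2). A limit point is regular from above if and only if it is the lower end of a component of $S^1\setminus L(\cZ)$, and dually from below. The set $L(\cZ)$ is compact, so it is finite if and only if it accumulates nowhere. This gives (1). Finally, a closed subset of $S^1$ has no gaps, which gives (3).
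\end{proof}

\begin{remark}\label{R:irrational}
The fixed point hypothesis in Theorem \ref{T:t-lattice} cannot be dropped. Let $0<\alpha<1/2$ be irrational, and take $\tM=\bZ+\bZ\alpha$, $\sigma x=x+1$ and $\phi x=x+\alpha$. There are gaps, and none of them is regular. Let $\cX$ be an aisle containing an arc $(x,y)$. It contains $(x+c,y+c)$ for all $c$ in the dense set $\bZ-\bZ_{\ge0}\alpha$, and hence, by PC, for all $c\in\tM$. So membership in $\cX$ depends only on the length $\ell=y-x$. By PTO, if the length $\ell$ occurs and $c\in\tM$, then the lengths $\ell\pm c$ occur as long as both lie strictly between $\alpha$ and $1-\alpha$. Proceeding in small steps, we find that all arcs lie in $\cX$. Thus there are just two t-structures, and they form a lattice.
\end{remark}

\end{document}
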